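\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\de}{\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}

\title[A direct proof of the mean-field limit with label switching]{A direct proof of the mean-field limit for multi-population dynamics with label switching}
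\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Morandotti and Solombrino on the well-posedness and the mean-field limit of multi-population dynamics with label switching, under the original assumptions. An arbitrary weak solution of the limit equation is compared directly with the particle system, by means of an explicit test function: a smoothed minimum of cones centred at the particles. Existence, uniqueness, and convergence all follow from this comparison. The superposition principle, Lagrangian solutions, and optimal couplings are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A mean-field limit replaces a large system of interacting agents by one equation for their distribution. For Lipschitz interactions in a Euclidean space, the passage to the limit has been understood since the work of Braun and Hepp \cite{BH} and Dobrushin \cite{D79}. In many applications the agents are also divided into populations and can pass from one to another, as happens with leaders and followers in opinion formation \cite{DMPW,ABRS}.

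Morandotti and Solombrino \cite{MS} proposed a general framework for such dynamics. An agent has a position $x\in\R^d$ and a probability distribution $\lambda$ on a compact metric space $U$ of labels, so that its state $y=(x,\lambda)$ lies in $Y=\R^d\times\cP(U)$. The position follows a nonlocal velocity, and $\lambda$ follows the forward equation of a jump process:
\begin{equation}\label{I1}
\dot y^i_t=b_{\Lambda^N_t}(y^i_t),\qquad
b_\Psi(y)=\big(v_\Psi(y),\,\cT^*(x,\Psi)\lambda\big),\qquad
\Lambda^N_t=\frac1N\sum_{i=1}^N\delta_{y^i_t}.
\end{equation}
Their main result, \cite[Theorem~3.5]{MS}, says that the equation
\begin{equation}\label{I2}
\partial_t\Lambda_t+\div(b_{\Lambda_t}\Lambda_t)=0
\end{equation}
has exactly one weak (Eulerian) solution for each compactly supported initial datum, and that this solution is the limit of the empirical measures $\Lambda^N_t$.

The difficult part is uniqueness, because $Y$ is in general infinite-dimensional and $b$ is only locally Lipschitz. The proof in \cite{MS} follows the scheme of Ambrosio, Fornasier, Morandotti, and Savar\'e \cite{AFMS}. It constructs the flow of $b$, introduces Lagrangian solutions, proves their stability by transporting an optimal coupling, and shows that every Eulerian solution is Lagrangian. The last step rests on the superposition principle in Banach spaces \cite[Theorem~5.2]{AFMS}. That principle is deduced from its version in $\R^\infty$ \cite[Theorem~7.1]{AT}, which comes in turn from the Euclidean one \cite[Theorem~8.2.1]{AGS}. Later work on related models also relies on superposition; see \cite{ADMS} and the account in \cite[Section~1]{AS}. The classical alternative is duality, which requires a solution of the backward transport equation regular enough to be a test function. In $\R^d$ this is arranged by mollifying the field \cite[Proposition~8.1.7]{AGS}, or through finer differentiability results \cite{BDR}. The duality argument in \cite[Section~5]{AFMS} assumes additional differentiability of the data.

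The point of the present note is that the transport equation need not be solved. Since the measures are positive, a subsolution is enough, and the particles provide one explicitly. Let $L$ be a Lipschitz constant for $b$, let $f$ be $1$-Lipschitz, fix a time $\tau$, and consider
\begin{equation}\label{I3}
(t,y)\longmapsto\min_{1\leq i\leq N}\Big\{e^{-L\tau}f(y^i_\tau)+e^{-Lt}\|y-y^i_t\|\Big\}.
\end{equation}
Along the field $b_{\Lambda_t}$ each of these cones increases at a rate of at most $Le^{-Lt}\cW_1(\Lambda_t,\Lambda^N_t)$, and so does their minimum. At time $\tau$ the minimum lies above $e^{-L\tau}f$. At time $0$ it is $1$-Lipschitz, and its value at the $i$-th particle is at most $e^{-L\tau}f(y^i_\tau)$. Testing \eqref{I2} with a smooth version of \eqref{I3} therefore gives
\begin{equation}\label{I4}
\cW_1(\Lambda_t,\Lambda^N_t)\leq e^{2Lt}\,\cW_1(\Lambda_0,\Lambda^N_0)
\end{equation}
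for \emph{every} Eulerian solution $\Lambda$. Taking for $\Lambda$ another empirical measure yields existence, and taking an arbitrary $\Lambda$ yields uniqueness and convergence. Only the norm and the minimum have to be smoothed; the field is never regularized. No result of \cite{MS} or \cite{AFMS} is used.

Several ingredients are borrowed. The setting and the theorem are those of \cite{MS}. The form of \eqref{I4}, and the construction of a solution as the limit of a Cauchy sequence of empirical measures, go back to \cite{D79}. Formula \eqref{I3} is a time-dependent variant of McShane's extension \cite{McShane}, and inf-convolutions are a familiar tool for dual Wasserstein estimates (see, e.g., \cite{Kuwada}). Smoothed minima of cones, with the norm written through linear functionals, appear in \cite[Lemma~2.1]{AFMS}, where they show that $C^1$ functions suffice to compute $\cW_1$. The fixed-point argument for the particle system is that of Brezis \cite[Section~I.3]{Brezis}. What seems to be new is to let the cones move with the particles and to use their minimum as a test function in \eqref{I2}.

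Section~\ref{sec:prel} fixes the notation and contains the smoothing lemma. In Section~\ref{sec:model} we state the assumptions and the main result, Theorem~\ref{main}, then bound the support of Eulerian solutions, prove \eqref{I4}, and conclude.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notation}
Let $X$ be a closed subset of a separable Banach space $E$. We write $\cP(X)$ for the Borel probability measures on $X$, and $\cP_1(X)$ for those with finite first moment $m_1(\mu)\coloneqq\int\|z\|\,\de\mu(z)$. The space $\cP_1(X)$ carries the distance
\begin{equation}\label{W1}
\cW_1(\mu,\nu)\coloneqq\sup\Big\{\int_X f\,\de(\mu-\nu):\ f\colon X\to\R\text{ bounded},\ \Lip(f)\leq1\Big\}.
\end{equation}
It follows from \eqref{W1} that $m_1$ is $1$-Lipschitz, that the push-forward $P_\#$ by a $1$-Lipschitz map $P$ does not increase $\cW_1$, and that
\begin{equation}\label{emp}
\cW_1\Big(\frac1N\sum_{i=1}^N\delta_{y^i},\frac1N\sum_{i=1}^N\delta_{z^i}\Big)\leq\frac1N\sum_{i=1}^N\|y^i-z^i\|.
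\end{equation}
For a compact set $K\subset X$, we identify $\cP(K)$ with the measures supported in $K$. We use the standard fact that $(\cP(K),\cW_1)$ is complete and that its convergence is the narrow one \cite[Section~7.1]{AGS}.

A function belongs to $C^1_b$ if it is bounded and has a bounded continuous Fr\'echet differential. For functions on $[0,T]\times E$, the symbol $D$ refers to the second variable. The time horizon $T>0$ is fixed throughout.

\subsection{Functional setting}
Let $U$ be a compact metric space, and give $\Lip(U)$ the norm $\|\varphi\|_\infty+\Lip(\varphi)$. Let $\|\cdot\|_{\BL}$ be the dual norm, and let $\cF(U)$ be the closed linear span of $\cP(U)$ in $(\Lip(U))'$. On $\cP(U)$ this norm induces the narrow topology, so $\cP(U)$ is a compact convex subset of $\cF(U)$. We set
\[
Y\coloneqq\R^d\times\cP(U)\ \subset\ \overline Y\coloneqq\R^d\times\cF(U),\qquad\|(x,\lambda)\|\coloneqq|x|+\|\lambda\|_{\BL}.
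\]
Thus $Y$ is a closed convex subset of the separable Banach space $\overline Y$. Since $\|\lambda\|_{\BL}=1$ for $\lambda\in\cP(U)$, we have $\|y\|=1+|x|$ on $Y$. If $B_R$ denotes the closed ball of radius $R$ in $\R^d$, then for $R\geq1$ the ball
\[
B^Y_R\coloneqq\{y\in Y:\|y\|\leq R\}=B_{R-1}\times\cP(U)
\]
is compact. For $R<1$ it is empty.

\subsection{Smoothing the minimum and the norm}

\begin{lemma}\label{smooth}
Let $\eps>0$.
\begin{itemize}
\item[(i)] For every $n\geq1$ there is $S\in C^\infty(\R^n)$ such that
\[
\min_js_j-\eps\leq S(s)\leq\min_js_j,\qquad\partial_jS\geq0,\qquad\sum_j\partial_jS=1.
\]
\item[(ii)] For every compact set $C\subset\overline Y$ there is $\rho\in C^1_b(\overline Y)$ such that $\|D\rho\|\leq1$ everywhere and $\big|\rho(z)-\|z\|\big|\leq\eps$ for $z\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $S(s)\coloneqq-\kappa^{-1}\log\sum_je^{-\kappa s_j}$ with $\kappa>\eps^{-1}\log n$.

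For (ii), choose an $\eps/2$-net $z_1,\dots,z_n$ of $C$ and linear functionals $\ell_j$ with $\|\ell_j\|\leq1$ and $\ell_j(z_j)=\|z_j\|$. Then $\|z\|-\eps\leq\max_j\ell_j(z)\leq\|z\|$ on $C$. By (i), the function $\rho_0\coloneqq-S(-\ell_1,\dots,-\ell_n)$ is within $\eps$ of the norm on $C$, and $D\rho_0$ is at each point a convex combination of the $\ell_j$. To obtain $\rho$, compose $\rho_0$ with a $1$-Lipschitz function in $C^1_b(\R)$ that is the identity on the bounded set $\rho_0(C)$.
\end{proof}

\section{The abstract model}\label{sec:model}

For $\Psi\in\cP_1(Y)$ and $x\in\R^d$ we are given a velocity $v_\Psi\colon Y\to\R^d$ and a bounded linear operator $\cT(x,\Psi)$ on $\Lip(U)$, with adjoint $\cT^*(x,\Psi)$. They define the field
\begin{equation}\label{b}
b_\Psi(y)\coloneqq\big(v_\Psi(y),\,\cT^*(x,\Psi)\lambda\big),\qquad y=(x,\lambda)\in Y.
\end{equation}
The following assumptions, which are those of \cite[Section~3]{MS}, are in force from now on. There are positive constants $M_v$, $M_\cT$ and, for each $R>0$, positive constants $L_{v,R}$, $L_{\cT,R}$, $\delta_R$ such that
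\begin{itemize}
\item[(v1)] $|v_\Psi(y^1)-v_\Psi(y^2)|\leq L_{v,R}\|y^1-y^2\|$ for $y^1,y^2\in B^Y_R$ and $\Psi\in\cP(B^Y_R)$;
\item[(v2)] $|v_{\Psi^1}(y)-v_{\Psi^2}(y)|\leq L_{v,R}\cW_1(\Psi^1,\Psi^2)$ for $y\in B^Y_R$ and $\Psi^1,\Psi^2\in\cP(B^Y_R)$;
\item[(v3)] $|v_\Psi(y)|\leq M_v(1+\|y\|+m_1(\Psi))$ for $y\in Y$ and $\Psi\in\cP_1(Y)$;
\item[(T0)] $\cT(x,\Psi)1=0$ for $x\in\R^d$ and $\Psi\in\cP_1(Y)$;
\item[(T1)] $\|\cT(x,\Psi)\|\leq M_\cT(1+|x|+m_1(\Psi))$ for $x\in\R^d$ and $\Psi\in\cP_1(Y)$;
\item[(T2)] $\|\cT(x^1,\Psi^1)-\cT(x^2,\Psi^2)\|\leq L_{\cT,R}\big(|x^1-x^2|+\cW_1(\Psi^1,\Psi^2)\big)$ for $x^1,x^2\in B_R$ and $\Psi^1,\Psi^2\in\cP(B^Y_R)$;
\item[(T3)] $\cT(x,\Psi)+\delta_RI$ preserves nonnegativity, for $x\in B_R$ and $\Psi\in\cP_1(Y)$.
\end{itemize}
Apart from (v3), they enter only through the next statement.

\begin{proposition}\label{field}
The field $b_\Psi$ takes values in $\overline Y$, and for every $R\geq1$ the following hold.
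\begin{itemize}
\item[(i)] If $(x,\lambda)\in B^Y_R$ and $\Psi\in\cP_1(Y)$, then $\lambda+\delta_R^{-1}\cT^*(x,\Psi)\lambda\in\cP(U)$.
\item[(ii)] There is $L_R>0$ such that, for $y^1,y^2\in B^Y_R$ and $\Psi^1,\Psi^2\in\cP(B^Y_R)$,
\begin{equation}\label{lip}
\|b_{\Psi^1}(y^1)-b_{\Psi^2}(y^2)\|\leq L_R\big(\|y^1-y^2\|+\cW_1(\Psi^1,\Psi^2)\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The functional in (i) is positive on $\Lip(U)$ by (T3), and it sends $1$ to $1$ by (T0). It is therefore bounded for the supremum norm and extends to $C(U)$, so it is a probability measure by the Riesz theorem. In particular, $\cT^*(x,\Psi)\lambda\in\cF(U)$.

For (ii), the first component of $b$ is covered by (v1) and (v2). With $\cT_k\coloneqq\cT(x^k,\Psi^k)$, the second satisfies
\[
\|\cT_1^*\lambda^1-\cT_2^*\lambda^2\|_{\BL}\leq\|\cT_1\|\,\|\lambda^1-\lambda^2\|_{\BL}+\|\cT_1-\cT_2\|.
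\]
By (T2), the last term is bounded as required, and $\|\cT\|$ is bounded on $B_R\times\cP(B^Y_R)$.
\end{proof}

\subsection{The discrete problem and statement of the main result}
A solution to the discrete problem with data $\bar y^1,\dots,\bar y^N\in Y$ is a $C^1$ curve $\by=(y^1,\dots,y^N)\colon[0,T]\to Y^N$ such that
\begin{equation}\label{ode}
\dot y^i_t=b_{\Lambda^N_t}(y^i_t),\qquad y^i_0=\bar y^i,\qquad\text{where }\Lambda^N_t\coloneqq\frac1N\sum_{i=1}^N\delta_{y^i_t}.
\end{equation}

\begin{proposition}\label{discrete}
Problem \eqref{ode} has exactly one solution for every choice of the data.
\end{proposition}

The proof is given in Section~\ref{sec:support}.

\begin{defin}[Eulerian solution]\label{euler}
A curve $\Lambda\in C^0([0,T];(\cP_1(Y),\cW_1))$ is an Eulerian solution to \eqref{I2} starting from $\bar\Lambda$ if $\Lambda_0=\bar\Lambda$ and, for all $\tau\in[0,T]$ and $\phi\in C^1_b([0,T]\times\overline Y)$,
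\begin{equation}\label{weak}
\int_Y\phi(\tau,\cdot)\,\de\Lambda_\tau-\int_Y\phi(0,\cdot)\,\de\Lambda_0
=\int_0^\tau\!\!\int_Y\big(\partial_t\phi+D\phi\cdot b_{\Lambda_t}\big)\,\de\Lambda_t\,\de t.
\end{equation}
The existence of the integrals on the right is part of the requirement.
\end{defin}

No condition is imposed on the support of $\Lambda_t$ for $t>0$. By \eqref{emp} and the chain rule, the empirical measures of a solution to \eqref{ode} form an Eulerian solution.

\begin{theorem}[{\cite[Theorem~3.5]{MS}}]\label{main}
Let $r>0$ and $\bar\Lambda\in\cP(B^Y_r)$.
\begin{itemize}
\item[(i)] Equation \eqref{I2} has exactly one Eulerian solution $\Lambda$ starting from $\bar\Lambda$.
\item[(ii)] Let $\bar\Lambda^N=\frac1N\sum_{i=1}^N\delta_{\bar y^{N,i}}\in\cP(B^Y_r)$ satisfy $\cW_1(\bar\Lambda^N,\bar\Lambda)\to0$, and let $\Lambda^N_t$ be the empirical measures of the solution to \eqref{ode} with data $\bar y^{N,i}$. Then
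\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}\cW_1(\Lambda^N_t,\Lambda_t)=0.
\]
\end{itemize}
\end{theorem}

Necessarily $r\geq1$. To such a radius $r$ we associate, for the rest of the paper,
\begin{equation}\label{const}
R\coloneqq(r+2)e^{2M_vT},\qquad K\coloneqq B^Y_R,\qquad L\coloneqq L_R.
\end{equation}

\subsection{A bound on the support}\label{sec:support}
The next lemma uses only (v3). It therefore holds for any field $b_\Psi\colon Y\to\overline Y$ whose $\R^d$-component satisfies that condition.

\begin{lemma}\label{support}
If $\Lambda$ is an Eulerian solution with $\Lambda_0\in\cP(B^Y_r)$, then $\Lambda_t\in\cP(K)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Since $t\mapsto m_1(\Lambda_t)$ is continuous, the linear problem
\[
\dot a=M_v\big(2+a+m_1(\Lambda_t)\big),\qquad a(0)=r,
\]
has a positive $C^1$ solution on $[0,T]$. For $|x|\geq a(t)$, condition (v3) gives
\[
|v_{\Lambda_t}(y)|\leq M_v\big(2+|x|+m_1(\Lambda_t)\big)\leq|x|\,\dot a(t)/a(t).
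\]
Let $\chi\in C^1(\R)$ be nondecreasing, zero on $(-\infty,1]$, positive on $(1,\infty)$, and constant on $[2,\infty)$. Then $\phi(t,y)\coloneqq\chi(|x|/a(t))$ is a test function, and
\[
\partial_t\phi+D\phi\cdot b_{\Lambda_t}\leq\frac{\chi'(|x|/a)}{a}\Big(|v_{\Lambda_t}(y)|-|x|\frac{\dot a}{a}\Big)\leq0\qquad\text{on }[0,T]\times Y.
\]
As $\phi(0,\cdot)$ vanishes on $B^Y_r$, equation \eqref{weak} gives $\int\phi(t,\cdot)\,\de\Lambda_t\leq0$. Hence $|x|\leq a(t)$ on $\supp\Lambda_t$. It follows that $m_1(\Lambda_t)\leq1+a(t)$, so $\dot a\leq M_v(3+2a)$, and therefore $1+a(t)\leq(r+\frac32)e^{2M_vt}\leq R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{discrete}]
Choose $r$ so that $B^Y_r$ contains the data, and let $\theta\coloneqq1/\delta_R$. Let $P\colon Y\to K$ be the $1$-Lipschitz map that projects $x$ onto $B_{R-1}$ and leaves $\lambda$ unchanged, and set
\[
\tilde b_\Psi(y)\coloneqq b_{P_\#\Psi}(Py).
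\]
By Proposition~\ref{field}, this field satisfies \eqref{lip} for all $y^1,y^2\in Y$ and $\Psi^1,\Psi^2\in\cP_1(Y)$, and $y+\theta\tilde b_\Psi(y)\in Y$. It also satisfies (v3), because $\|Py\|\leq\|y\|$. By Lemma~\ref{support}, applied to the empirical measures, any solution to \eqref{ode} with either $b$ or $\tilde b$ stays in $K^N$. There the two systems coincide, so we may replace $b$ by $\tilde b$.

The system now reads $\theta\dot\by=G(\by)-\by$, where $G(\by)^i\coloneqq y^i+\theta\tilde b_{\Lambda^N}(y^i)$ and $\Lambda^N$ is the empirical measure of $\by$. The map $G\colon Y^N\to Y^N$ is Lipschitz by \eqref{emp}. The Cauchy problem is equivalent to
\[
\by_t=e^{-t/\theta}\bar\by+\frac1\theta\int_0^te^{-(t-s)/\theta}G(\by_s)\,\de s.
\]
The right-hand side is an average of points of the closed convex set $Y^N$, so it defines a map of the complete space $C^0([0,T];Y^N)$ into itself. The $n$-th iterate of this map has Lipschitz constant at most $(\Lip(G)T/\theta)^n/n!$, which is less than $1$ for large $n$. Hence there is exactly one fixed point.
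\end{proof}

\subsection{Comparison with the discrete problem}
We come to the central estimate.

\begin{proposition}\label{compare}
Let $\Lambda$ be an Eulerian solution with $\Lambda_0\in\cP(B^Y_r)$, and let $\Lambda^N_t$ be the empirical measures of a solution to \eqref{ode} with data in $B^Y_r$. Then
\begin{equation}\label{key}
\cW_1(\Lambda_t,\Lambda^N_t)\leq e^{2Lt}\,\cW_1(\Lambda_0,\Lambda^N_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{support}, both $\Lambda_t$ and $\Lambda^N_t$ belong to $\cP(K)$. Write $w(t)\coloneqq\cW_1(\Lambda_t,\Lambda^N_t)$. Fix $\tau\in[0,T]$, a bounded $1$-Lipschitz function $f\colon Y\to\R$, and $\eps>0$. Take $S$ and $\rho$ from Lemma~\ref{smooth}, with $n=N$ and $C=K-K$, and define
\[
\psi_i(t,y)\coloneqq e^{-L\tau}f(y^i_\tau)+e^{-Lt}\rho(y-y^i_t),\qquad\phi\coloneqq S(\psi_1,\dots,\psi_N).
\]
These functions belong to $C^1_b([0,T]\times\overline Y)$. We estimate the three terms of \eqref{weak}.

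For $y\in K$, by \eqref{ode}, \eqref{lip}, and $\|D\rho\|\leq1$,
\begin{align*}
\partial_t\psi_i+D\psi_i\cdot b_{\Lambda_t}
&=e^{-Lt}\Big(-L\rho(y-y^i_t)+D\rho(y-y^i_t)\cdot\big(b_{\Lambda_t}(y)-b_{\Lambda^N_t}(y^i_t)\big)\Big)\\
&\leq Le^{-Lt}\big(-\rho(y-y^i_t)+\|y-y^i_t\|+w(t)\big)\\
&\leq Le^{-Lt}\big(\eps+w(t)\big).
\end{align*}
At each point, the differential of $\phi$ in $(t,y)$ is a convex combination of those of the $\psi_i$. Therefore
\begin{equation}\label{inside}
\partial_t\phi+D\phi\cdot b_{\Lambda_t}\leq Le^{-Lt}\big(\eps+w(t)\big)\qquad\text{on }[0,T]\times K.
\end{equation}

At time $\tau$, since $f$ is $1$-Lipschitz, we have for $y\in K$
\begin{equation}\label{final}
\phi(\tau,y)\geq e^{-L\tau}\min_i\big\{f(y^i_\tau)+\|y-y^i_\tau\|\big\}-2\eps\geq e^{-L\tau}f(y)-2\eps.
\end{equation}

At time $0$, the function $\phi(0,\cdot)$ is $1$-Lipschitz, and $\phi(0,y^i_0)\leq\psi_i(0,y^i_0)\leq e^{-L\tau}f(y^i_\tau)+\eps$. So, by \eqref{W1},
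\begin{equation}\label{initial}
\int_Y\phi(0,\cdot)\,\de\Lambda_0\leq w(0)+\frac1N\sum_{i=1}^N\phi(0,y^i_0)\leq w(0)+e^{-L\tau}\int_Yf\,\de\Lambda^N_\tau+\eps.
\end{equation}

Inserting \eqref{inside}, \eqref{final}, and \eqref{initial} in \eqref{weak}, we get
\[
e^{-L\tau}\int_Yf\,\de(\Lambda_\tau-\Lambda^N_\tau)\leq w(0)+L\int_0^\tau e^{-Lt}w(t)\,\de t+4\eps.
\]
Let $\eps\to0$ and take the supremum over $f$. The left-hand side becomes $e^{-L\tau}w(\tau)$, and Gr\"onwall's lemma for the continuous function $e^{-Lt}w(t)$ gives \eqref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Sequences $\bar\Lambda^N$ as in (ii) exist. Indeed, it is enough to split the compact set $B^Y_r$ into finitely many Borel sets of small diameter, move the mass of each to one of its points, and round the masses to multiples of $1/N$ with sum $1$. Fix any such sequence, and let $\Lambda^N$ be the corresponding empirical measures.

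\smallskip
\emph{Step 1: existence.} Each $\Lambda^{N'}$ is an Eulerian solution, so Proposition~\ref{compare} gives
\[
\sup_{t\in[0,T]}\cW_1(\Lambda^{N'}_t,\Lambda^N_t)\leq e^{2LT}\cW_1(\bar\Lambda^{N'},\bar\Lambda^N).
\]
Thus $\Lambda^N$ converges in $C^0([0,T];(\cP(K),\cW_1))$ to a curve $\Lambda$ with $\Lambda_0=\bar\Lambda$. Write \eqref{weak} for $\Lambda^N$. By \eqref{lip}, replacing $b_{\Lambda^N_t}$ with $b_{\Lambda_t}$ changes the right-hand side by at most $TL\|D\phi\|_\infty\sup_t\cW_1(\Lambda^N_t,\Lambda_t)$, which tends to zero. After this replacement all the integrands are independent of $N$ and continuous on the compact set $[0,T]\times K$. By narrow convergence and dominated convergence in $t$, the limit $\Lambda$ satisfies \eqref{weak}.

\smallskip
\emph{Step 2: uniqueness and convergence.} If $\Lambda$ is any Eulerian solution starting from $\bar\Lambda$, Proposition~\ref{compare} gives
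\[
\sup_{t\in[0,T]}\cW_1(\Lambda_t,\Lambda^N_t)\leq e^{2LT}\cW_1(\bar\Lambda,\bar\Lambda^N)\longrightarrow0.
\]
This proves (ii). It also proves uniqueness, because every solution is the limit of the same sequence $\Lambda^N$.\qed

\begin{remark}
The stability estimate and the Lagrangian representation, which are intermediate steps in \cite{MS}, now follow as consequences. Passing to the limit in \eqref{key} gives
\[
\cW_1(\Lambda^1_t,\Lambda^2_t)\leq e^{2Lt}\cW_1(\Lambda^1_0,\Lambda^2_0)
\]
for any two Eulerian solutions with data in $\cP(B^Y_r)$.

Next, the fixed-point argument of Proposition~\ref{discrete}, applied to $G(t,y)=y+\theta\tilde b_{\Lambda_t}(y)$, defines the flow $\bY(t,\cdot)$ of $\dot y=\tilde b_{\Lambda_t}(y)$ on $Y$. By Gr\"onwall's lemma, $\bY(t,\cdot)$ is Lipschitz and the particles satisfy
\[
\|\bY(t,\bar y^{N,i})-y^{N,i}_t\|\leq LTe^{LT}\sup_{s\in[0,T]}\cW_1(\Lambda_s,\Lambda^N_s).
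\]
Letting $N\to\infty$ gives $\Lambda_t=\bY(t,\cdot)_\#\bar\Lambda$. In particular, the trajectories issuing from $\supp\bar\Lambda$ stay in $K$, where $\tilde b_{\Lambda_t}=b_{\Lambda_t}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABRS} G.~Albi, M.~Bongini, F.~Rossi, and F.~Solombrino, \emph{Leader formation with mean-field birth and death models}, Math. Models Methods Appl. Sci. \textbf{29} (2019), 633--679.

\bibitem{ADMS} S.~Almi, C.~D'Eramo, M.~Morandotti, and F.~Solombrino, \emph{Mean-field limits for entropic multi-population dynamical systems}, arXiv:2210.00899.

\bibitem{AS} S.~Almi and G.~E.~Sodini, \emph{A Lagrangian superposition principle for the continuity equation with reaction}, arXiv:2609.11300.

\bibitem{AFMS} L.~Ambrosio, M.~Fornasier, M.~Morandotti, and G.~Savar\'e, \emph{Spatially inhomogeneous evolutionary games}, Comm. Pure Appl. Math. \textbf{74} (2021), 1353--1402. Numbering as in arXiv:1805.04027.

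\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{AT} L.~Ambrosio and D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE \textbf{7} (2014), 1179--1234.

\bibitem{BDR} P.~Bonicatto, G.~Del Nin, and F.~Rindler, \emph{Existence and uniqueness for the transport of currents by Lipschitz vector fields}, arXiv:2303.03218.

\bibitem{BH} W.~Braun and K.~Hepp, \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles}, Comm. Math. Phys. \textbf{56} (1977), 101--113.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{D79} R.~L.~Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. \textbf{13} (1979), 115--123.

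\bibitem{DMPW} B.~D\"uring, P.~Markowich, J.-F.~Pietschmann, and M.-T.~Wolfram, \emph{Boltzmann and Fokker--Planck equations modelling opinion formation in the presence of strong leaders}, Proc. R. Soc. A \textbf{465} (2009), 3687--3708.

\bibitem{Kuwada} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.

\bibitem{McShane} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{MS} M.~Morandotti and F.~Solombrino, \emph{Mean-field analysis of multipopulation dynamics with label switching}, SIAM J. Math. Anal. \textbf{52} (2020), 1427--1462. Numbering as in arXiv:1907.02739.

\end{thebibliography}

\end{document}
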